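\documentclass[11pt]{amsart}
\usepackage[top=1in,bottom=1in,left=1.4in,right=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mfz}{\underline{\mathbb{Z}}}
\newcommand{\oN}{\overline{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}

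\title[A short proof of Bredon homological stability]{A short proof of Bredon
homological stability for configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belmont, Quigley and Vogeli proved an equivariant form of the McDuff--Segal
stability theorem. For a finite abelian group $G$ and a suitable open
$G$-manifold $M$, each Bredon homology group of the space of finite subsets of
$M$ is finitely generated over a polynomial ring of stabilization maps. We
deduce this from the classical theorem without spectra or spectral sequences.
Bredon homology is reduced to the homology of fixed points by dimension shifting
in the coefficients, and the necessary finiteness comes from one equivariant
triangulation. The argument covers all Dedekind groups and all coefficient
systems of finite type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

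For a space $X$, write $C_n(X)$ for the space of $n$-element subsets of $X$, and
put $C(X)=\bigsqcup_{n\geq0}C_n(X)$. When $X$ is the interior of a manifold with
boundary, a configuration can be pushed inward to make room for a new point near
a chosen boundary point. McDuff \cite{McD75} and Segal \cite{Seg79} determined
the effect of this operation on homology in low degrees.

\begin{theorem}[McDuff--Segal]\label{Thm:MS}
Let $\oN$ be a manifold, not necessarily compact, with connected interior $N$,
and let $p\in\partial\oN$. Adding a point near $p$ induces an isomorphism
\[ H_d(C_n(N))\longrightarrow H_d(C_{n+1}(N)) \]
whenever $n\geq 2d$.
\end{theorem}

For $\dim N\geq2$ this formulation is \cite[Theorem 1.2]{Pal18}. If $\dim N=1$,
then $N\cong\mathbb{R}$ and every $C_n(N)$ is contractible.

\subsection{Statement of main results}

Let $G$ be a finite group and $M$ the interior of a $G$-manifold $W$. Following
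Belmont, Quigley and Vogeli \cite{BQV23}, call $M$ \emph{$H$-stabilizable} if
some point of $\partial W$ has stabilizer $H$. Adding the whole orbit of that
point gives a $G$-map $\sigma_{G/H}\colon C(M)\to C(M)$. With one such map for
each conjugacy class of subgroups, the Bredon homology of $C(M)$ becomes a module
over the polynomial ring
\[ P_G=\Z[\sigma_{G/H} : (H)\leq G]. \]
The main theorem of \cite{BQV23} expresses stability as finite generation of this
module. We give a simpler proof, of a slightly more general statement. A group is
\emph{Dedekind} if all its subgroups are normal, and a coefficient system has
\emph{finite type} if its values on orbits are finitely generated.

\begin{thmx}[Bredon Homological Stability]\label{MT}
Let $G$ be a finite Dedekind group, for instance an abelian group, and let $M$ be
the interior of a compact $G$-manifold $W$. Suppose that, for every $H\leq G$,
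the manifold $M$ is $H$-stabilizable and $M^H$ is connected. Then
$H_d^G(C(M);A)$ is a finitely generated $P_G$-module for every $d$ and every
coefficient system $A$ of finite type. In particular, so is $H_d^H(C(M);\mfz)$
for every $H\leq G$.
\end{thmx}

For abelian $G$, the last assertion is \cite[Theorem B]{BQV23}. Dedekind groups
are also treated in \cite[\S4.4]{BQV23}, under finiteness hypotheses on the orbit
strata which are verified there in the abelian case.

\begin{remark}
Theorem~\ref{Thm:MS} is the only stability result that we use, and it is an input
to \cite{BQV23} as well. Beyond it we quote three general facts about smooth
actions of finite groups: the existence of invariant collars, the existence of
equivariant triangulations, and the principal orbit theorem. No result of
\cite{BQV23} is assumed.
\end{remark}

\subsection{Overview of key ideas}

We describe the steps of the proof and compare each with its counterpart in
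\cite{BQV23}, which contains the only earlier proof known to us.

\subsubsection{Varying the coefficients}

The passage from fixed points to Bredon homology in \cite[\S2]{BQV23} is an
induction over subgroups. It uses the isotropy separation sequence, a spectral
sequence for proper homotopy orbits, and a splitting of the geometric fixed
points of $H\mfz$. We keep the group fixed and vary the coefficients. The homology
of $X^K$ is itself Bredon homology, with coefficients in a free system, and every
system is a quotient of a sum of free ones. A single long exact sequence then does
the work (Lemma~\ref{Lem:Shift}). Dimension shifting is a standard device, and the
same resolutions underlie Bredon's universal coefficient spectral sequence
\cite{Bre67}. See \cite[Lemma 3.7]{ADL19} for a related criterion for
isomorphisms.

\subsubsection{Finiteness from a triangulation}

In \cite[\S4.5]{BQV23}, the homology of each orbit stratum is shown to be finitely
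generated by Serre spectral sequences and a Mayer--Vietoris induction that relies
on the structure of abelian groups. A further spectral sequence
\cite[\S4.1]{BQV23} carries this over to configuration spaces. We never examine
the homology of the strata. Instead we observe that $C_n(M)$ has the $G$-homotopy
type of a finite complex, which settles all its fixed point spaces at once
(Lemma~\ref{Lem:Finite}). The model is the familiar simplicial complement of the
fat diagonal \cite[\S5]{KS16}, \cite{WG19}, built on an equivariant triangulation.

\subsubsection{Stability for fixed points}

The formulation of the theorem and the following geometric idea are due to
Belmont, Quigley and Vogeli \cite[Theorems C and D, \S4.5]{BQV23}. The space
$C(M)^K$ is a product of ordinary configuration spaces of strata, the strata are
connected by the principal orbit theorem, and Theorem~\ref{Thm:MS} applies to one
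factor at a time. We keep this idea and prove what we need of it. Allowing
stabilization at any finite subset of the boundary, by the formula that
\cite[\S4]{RW13} uses for one point, lets us work over $P_G$ throughout.

\subsection{Outline}

Section~\ref{Sec:Bredon} contains the reduction to fixed points, and
Section~\ref{Sec:Conf} the facts about configuration spaces. They are combined in
Section~\ref{Sec:Stab} to prove Theorem~\ref{MT}. Section~\ref{Sec:Gen}, which is
not needed for the proof, treats $RO(G)$-graded homology and shows that the
theorem fails for the alternating group $A_4$.

\subsection{Conventions}

Groups acting on spaces are finite. Manifolds, and actions on them, are smooth.
Ordinary homology has integer coefficients unless others are shown, and
$\simeq_G$ denotes $G$-homotopy or $G$-homotopy equivalence.

\section{Equivariant homology}\label{Sec:Bredon}

In this section, we recall the singular description of Bredon homology and show
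that its finite generation can be tested on fixed points. The group $G$ is
arbitrary.

\subsection{Bredon homology}

A \emph{coefficient system} is a covariant functor $A$ from $G$-sets to abelian
groups that takes disjoint unions to direct sums. Such a functor amounts to a
covariant functor on the orbit category, so every Mackey functor has an underlying
coefficient system. It has \emph{finite type} if each $A(G/K)$ is finitely
generated.

The singular complex $\Sing X$ of a $G$-space $X$ is a simplicial $G$-set, and
the \emph{Bredon homology} of $X$ is
\[ H^G_*(X;A)=H_*\bigl(A(\Sing X)\bigr). \]
It is invariant under $G$-homotopy and agrees with the cellular definition on
$G$-CW complexes \cite{Bro71}. We need two systems, both of finite type.

\begin{example}\label{Ex:Free}
For $K\leq G$, let $F_K(S)=\Z[S^K]$. Since $(\Sing X)^K=\Sing(X^K)$, we have
$H^G_*(X;F_K)=H_*(X^K)$.
\end{example}

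\begin{example}\label{Ex:Constant}
For $H\leq G$, let $I_H(S)=\Z[S]^H$. As a functor of $H$-sets, $\Z[-]^H$ sends
$H/L$ to the copy of $\Z$ generated by the sum of its elements, and sends an
$H$-map $H/L\to H/L'$ to multiplication by $|L'|/|L|$. This is the coefficient
system underlying the constant Mackey functor of $H$. Hence
$H^G_*(X;I_H)=H^H_*(X;\mfz)$.
\end{example}

\subsection{Reduction to fixed points}

Let $s_1,\dots,s_m\colon X\to X$ be $G$-maps that commute up to $G$-homotopy. The
noetherian ring $P=\Z[s_1,\dots,s_m]$ then acts on every $H^G_d(X;A)$.

\begin{lemma}\label{Lem:Shift}
Suppose that $H_d(X^K)$ is a finitely generated $P$-module for all $d$ and all
$K\leq G$. Then so is $H^G_d(X;A)$, for all $d$ and all $A$ of finite type.
\end{lemma}

\begin{proof}
We induct on $d$, for all $A$ at once. The groups vanish for $d<0$.

An element $a\in A(G/K)$ defines a natural map $F_K\to A$, which sends
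$f\in S^K=\Map_G(G/K,S)$ to $f_*a$ and has $a$ in its image. Letting $a$ run
through generators of the groups $A(G/K)$, we obtain an exact sequence
\[ 0\to A'\to F\to A\to 0 \]
in which $F$ is a finite sum of systems $F_K$. The kernel $A'$ is a coefficient
system, of finite type because $F$ is. Evaluating on $\Sing X$ gives a short exact
sequence of chain complexes, natural in $X$, and hence an exact sequence of
$P$-modules
\[ H^G_d(X;F)\to H^G_d(X;A)\to H^G_{d-1}(X;A'). \]
The left term is finitely generated by Example~\ref{Ex:Free}, and the right term
by induction. As $P$ is noetherian, so is the middle term.
\end{proof}

\section{Configuration spaces and their stabilization}\label{Sec:Conf}

In this section, $W$ is a $G$-manifold with interior $M$. We define the
stabilization maps, give a finite model for $C_n(M)$, and decompose its fixed
points.

\subsection{Stabilization maps}

A \emph{push} of $W$ is a homotopy $e_t\colon W\to W$, $0\leq t\leq1$, through
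injective $G$-maps, such that $e_0=\id$ and $e_t(W)\subseteq M$ for $t>0$. Being
injective and equivariant, $e_t$ preserves stabilizers. Pushes exist because $W$
has a closed invariant collar $\partial W\times[0,2]$ (see \cite{Kan07}): take
$e_t(p,u)=(p,\,u+t(1-u/2))$ on the collar and the identity elsewhere.

\begin{construction}
Fix a push. For a finite invariant subset $B\subseteq\partial W$, define a $G$-map
\[ \sigma_B\colon C(M)\to C(M),\qquad \sigma_B(c)=e_1(c\cup B). \]
\end{construction}

\begin{lemma}\label{Lem:Push}\leavevmode
\begin{enumerate}
\item The inclusion $C_n(M)\to C_n(W)$ is a $G$-homotopy equivalence.
\item We have $\sigma_\emptyset\simeq_G\id$, and
$\sigma_B\sigma_{B'}\simeq_G\sigma_{B\cup B'}$ if $B$ and $B'$ are disjoint.
\item If a $G$-map $f\colon C(M)\to C(M)$ is $G$-homotopic to $c\mapsto c\cup B$
as a map into $C(W)$, then $f\simeq_G\sigma_B$.
\end{enumerate}
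\end{lemma}

\begin{proof}
The homotopy $c\mapsto e_t(c)$ of $C(W)$ preserves $C(M)$ and ends in it. This
gives (1) and $\sigma_\emptyset\simeq_G\id$. The homotopy
$c\mapsto e_1(e_t(c\cup B')\cup B)$ runs from $\sigma_{B\cup B'}$ to
$\sigma_B\sigma_{B'}$. In (3), we have $f\simeq_G e_1f\simeq_G\sigma_B$.
\end{proof}

\begin{definition}
If $M$ is $H$-stabilizable, choose any $p_H\in\partial W$ with stabilizer $H$ and
set $\sigma_{G/H}=\sigma_{Gp_H}$.
\end{definition}

Orbits of different types are disjoint, so the maps $\sigma_{G/H}$ commute up to
$G$-homotopy by Lemma~\ref{Lem:Push}(2). This defines the action of $P_G$.

\begin{remark}\label{Rmk:Compare}
These are the usual stabilization maps. The maps of \cite[\S2.2]{Pal18} and
\cite[\S3.3]{BQV23} have the form $c\mapsto e(c\cup Gp)$, where $e$ is a
self-embedding supported near $Gp$ and equivariantly isotopic to the identity. By
Lemma~\ref{Lem:Push}(3) they are $G$-homotopic to $\sigma_{Gp}$.

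The definitions in \cite{BQV23} also allow a boundary point $p'$ of a different
$G$-manifold $W'$ whose interior is equivariantly homeomorphic to $M$. When $W$ is
compact, this gives no new stabilizers and no new maps. Indeed, let $e_t$ be the
collar push of $W$. Move $p'$ along a collar line of $W'$ to a point $x\in M$,
without meeting the compact set $e_1(W)$. Then $x=e_s(p)$ for some
$p\in\partial W$ and $0<s<1$, and the points $p'$, $x$, $p$ have the same
stabilizer. Sliding $x$ back to $p'$ and then undoing the push deforms
$c\mapsto e_1(c)\cup Gx$ into $c\mapsto c\cup Gp'$ inside $C(W')$. The same works
for $p$ inside $C(W)$. Thus $\sigma_{Gp'}\simeq_G\sigma_{Gp}$ by
Lemma~\ref{Lem:Push}(3).
\end{remark}

\subsection{A finite model}

\begin{lemma}\label{Lem:Finite}
If $W$ is compact, then $C_n(M)$ is $G$-homotopy equivalent to a finite $G$-CW
complex. In particular, $H_d(C_n(M)^K)$ is a finitely generated abelian group for
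all $d$ and all $K\leq G$.
\end{lemma}

\begin{proof}
By Illman's theorem \cite{Ill78}, a compact $G$-manifold with boundary is
$G$-homeomorphic to a finite simplicial complex with simplicial action. So $W=|Q|$
for a finite $G$-poset $Q$, the poset of simplices. Then $G\times\Sigma_n$ acts
simplicially on $W^n=|Q^n|$. The fat diagonal $\Delta$ is an invariant subcomplex,
being the union of the realizations of the subposets $\{q_i=q_j\}$ for $i\neq j$.

In the barycentric subdivision of $|Q^n|$, let $Y$ be the subcomplex spanned by
the vertices outside $\Delta$. It is a finite $(G\times\Sigma_n)$-CW complex. A
point lies outside $\Delta$ exactly when it has a nonzero barycentric coordinate
at some vertex of $Y$. Shrinking all the other coordinates linearly to zero, and
renormalizing, is therefore an equivariant deformation retraction of
$W^n\setminus\Delta$ onto $Y$. With Lemma~\ref{Lem:Push}(1), we obtain
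$C_n(M)\simeq_G C_n(W)\simeq_G Y/\Sigma_n$.
\end{proof}

\subsection{Fixed points}

Now let $G$ be Dedekind, and fix $K\leq G$. For $L\leq K$, let $W_L\subseteq W$ be
the set of points whose stabilizer in $K$ equals $L$. Since $L$ is normal, $K/L$
acts on $W^L$, and $W_L$ is the open subset on which this action is free. Put
\[ \oN_L=W_L/K,\qquad N_L=(M\cap W_L)/K. \]

\begin{lemma}\label{Lem:Strata}
If $M$ is $L$-stabilizable and $M^L$ is connected, then $\oN_L$ is a manifold with
connected interior $N_L$.
\end{lemma}

\begin{proof}
The fixed set $W^L$ is a manifold with interior $M^L$, so the free quotient
$\oN_L$ is a manifold with interior $N_L$. By the principal orbit theorem
\cite[Theorem IV.3.1]{Bre72}, if a finite group acts smoothly on a connected
manifold with at least one free orbit, then the space of free orbits is connected.
Apply this to $K/L$ acting on $M^L$, where the orbit of $e_1(p_L)$ is free.
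\end{proof}

\begin{lemma}\label{Lem:Product}
Sorting the orbits of a $K$-invariant configuration by stabilizer gives a
homeomorphism
\[ C(M)^K\cong\prod_{L\leq K}C(N_L). \]
\end{lemma}

\begin{proof}
The map is a bijection. Its inverse takes the union of the preimages under the
finite coverings $M\cap W_L\to N_L$, and so is continuous. Given $c\in C(M)^K$,
choose disjoint open neighborhoods $U_x$ of the points $x\in c$ with
$kU_x=U_{kx}$ for all $k\in K$. A configuration $c'$ near $c$ consists of one
point $y_x$ in each $U_x$, depending continuously on $c'$. If $c'$ is invariant,
then $ky_x=y_{kx}$, so $y_x$ has the same stabilizer in $K$ as $x$. The sorting is
thus constant near $c$, and the map is continuous.
\end{proof}

\section{Equivariant stability}\label{Sec:Stab}

In this section, $G$ and $M$ satisfy the hypotheses of Theorem~\ref{MT}. We prove
stability for the fixed points of $C(M)$ and then pass to Bredon homology.

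\subsection{Stability for fixed points}

\begin{proposition}\label{Prop:Fixed}
For all $d\geq0$ and $K\leq G$, the $P_G$-module $H_d(C(M)^K)$ is finitely
generated.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lem:Product}, $C(M)^K$ is the disjoint union of the spaces
\[ X_{\bn}=\prod_{L\leq K}C_{n_L}(N_L), \]
indexed by tuples $\bn=(n_L)$ of nonnegative integers. Each $X_{\bn}$ is open and
closed in some $C_m(M)^K$, so $H_d(X_{\bn})$ is a finitely generated abelian group
by Lemma~\ref{Lem:Finite}.

Put $r=[G:K]$ and fix $L\leq K$. As $L$ is normal in $G$, every point of $Gp_L$
has stabilizer $L$. So $Gp_L$ lies in $W_L$, and its image
$B\subseteq\partial\oN_L$ has $r$ elements. The push of $W$ preserves stabilizers
and hence induces a push of each $\oN_{L'}$. Under Lemma~\ref{Lem:Product}, the map
$\sigma_{G/L}$ therefore becomes the product of $\sigma_B$ on $C(N_L)$ with
$\sigma_\emptyset$ on all the other factors.

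By Lemma~\ref{Lem:Push}(2) for the trivial group, $\sigma_\emptyset$ is homotopic
to the identity and $\sigma_B$ is homotopic to a composite of $r$ one-point
stabilizations. Suppose that $n_L\geq2d+r$. By Lemma~\ref{Lem:Strata} and
Theorem~\ref{Thm:MS}, the map $\sigma_B\colon C_{n_L-r}(N_L)\to C_{n_L}(N_L)$ is an
isomorphism on $H_i$ for all $i\leq d$. Naturality of the K\"unneth sequence gives
\[ H_d(X_{\bn})=\sigma_{G/L}\cdot H_d(X_{\bn'}), \]
where $\bn'$ is obtained from $\bn$ by lowering $n_L$ by $r$.

By induction on $\sum_L n_L$, the module $H_d(C(M)^K)$ is generated by the groups
$H_d(X_{\bn})$ with $n_L<2d+r$ for every $L$. There are finitely many of these,
and each is finitely generated.
\end{proof}

\subsection{Stability for Bredon homology}

\begin{proof}[Proof of Theorem~\ref{MT}]
Proposition~\ref{Prop:Fixed} is the hypothesis of Lemma~\ref{Lem:Shift} for
$X=C(M)$ and $P=P_G$, so the first assertion follows. For the second, take $A=I_H$
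as in Example~\ref{Ex:Constant}.
\end{proof}

\begin{remark}
We let $P_G$ act on $H^H_d(C(M);\mfz)$ by regarding $G$-maps as $H$-maps. In
\cite[\S4.4]{BQV23} the action is written through a homomorphism $P_G\to P_H$ that
splits each $G$-orbit into $H$-orbits. By Lemma~\ref{Lem:Push}(2), this is the
same action if each $H$-orbit is added at its own place on the boundary. The
conclusion also holds if one fixed map $\sigma_{H/L}$ is used for all $H$-orbits of
type $H/L$. In that case Theorem~\ref{MT} for the group $H$ gives finite generation
over $P_H$, and $P_H$ is finite over the image of $P_G$, which contains
$\sigma_{H/L}^{[G:H]}$ for every $L\leq H$.
\end{remark}

\section{Generalizations and limitations}\label{Sec:Gen}

In this section, we record a consequence of allowing general coefficients, and
show that some hypothesis on the group is necessary.

\subsection{$RO(G)$-graded homology}

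\begin{corollary}
Let $G$ and $M$ be as in Theorem~\ref{MT}. Let $E$ be a $G$-spectrum whose homotopy
groups $\pi_j^KE$, for $K\leq G$, are finitely generated and vanish for $j\ll0$.
Then each $E^G_d(C(M))$ is a finitely generated $P_G$-module.
\end{corollary}

\begin{proof}
The skeletal filtration of a $G$-CW model gives a natural spectral sequence
\[ H^G_i(C(M);\underline{\pi}_jE)\Longrightarrow E^G_{i+j}(C(M)). \]
Each total degree contains finitely many nonzero terms, and these are finitely
generated over the noetherian ring $P_G$ by Theorem~\ref{MT}.
\end{proof}

For $V\in RO(G)$, the sphere $S^{-V}$ is a finite $G$-spectrum, so the corollary
applies to $E=S^{-V}\wedge H\mfz$. This recovers the $RO(G)$-graded theorem of
\cite[\S5.1]{BQV23}.

\subsection{Other finite groups}

\begin{example}
Let $G=A_4$ and let $M$ be its real regular representation, regarded as the
interior of a disc. All hypotheses of Theorem~\ref{MT} hold except that $G$ is not
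Dedekind. Let $K$ be the Klein four-subgroup. We claim that $H_0^K(C(M);\mfz)$ is
not finitely generated over $P_G$.

Let $L_1$ and $L_2$ be distinct subgroups of $K$ of order two. For $c\in C(M)^K$,
let $\delta(c)$ be the number of points of $c$ with $K$-stabilizer $L_1$, minus the
number with $K$-stabilizer $L_2$. By Lemma~\ref{Lem:Product} for the group $K$, the
function $\delta$ is locally constant and takes infinitely many values. Since $K$
is normal and $L_1$ is conjugate to $L_2$ in $G$, every $G$-orbit contains equally
many points of the two kinds. So each $\sigma_{G/H}$ preserves $\delta$, and
$H_0(C(M)^K;\F_2)$ is an infinite direct sum of nonzero $P_G$-modules.

Finally, discarding the nonfixed elements of a $G$-set $S$ gives a surjection
$\Z[S]^K\to\F_2[S^K]$. It is natural in $S$ because nontrivial $K$-orbits have even
size. Hence $H_0^K(C(M);\mfz)$ surjects onto $H_0(C(M)^K;\F_2)$, which proves the
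claim.
\end{example}

\end{document}
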